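\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Mob}{\textup{M\"ob}(\mathbb{S})}
\newcommand{\Diff}{\mathrm{Diff}^{\omega}}

\begin{document}

\title{Analytic diffeomorphisms and chord-arc curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small{\bf Abstract}.
Wei and Zinsmeister \cite{WZ} proved that the Bers embedding gives a global complex coordinate on the space of chord-arc curves modulo strongly symmetric homeomorphisms. We give a short proof. The image of a coset of the group of real-analytic circle diffeomorphisms is found by analytic continuation, and the theorem follows by taking closures. The proof applies to the whole BMO-Teichm\"uller space.}
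\end{minipage}
\end{center}

\vskip1cm

\section{Introduction}

Let $\Delta$ be the unit disk, $\Sc$ its boundary, $\Delta^*=\hat{\mathbb C}\setminus\overline\Delta$, and $D(\zeta,s)=\{z:|z-\zeta|<s\}$. The Carleson measures on $\Delta^*$ are the positive measures $\mu$ on $\Delta^*$ for which
$$
\|\mu\|_*=\sup\Big\{\frac{\mu(D(\zeta,s))}{s}:\ \zeta\in\Sc,\ 0<s<2\Big\}
$$
is finite. Such a measure is vanishing if the quotient tends to $0$ with $s$, uniformly in $\zeta$. A basic example of a Carleson measure is $|\Sch(f)|^2(|z|^2-1)^3dxdy$, where $f$ maps $\Delta^*$ conformally onto the exterior of a chord-arc curve and $\Sch(f)$ is its Schwarzian derivative.

In 2017, Wei and Zinsmeister \cite[Theorem 2.2]{WZ} put a complex structure on a quotient of the space of chord-arc curves. The core of their theorem is the following equivalence, whose terms are recalled in Section 2.

\begin{theorem}\label{WZthm}
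For $j=0,1$, let $f_j$ map $\Delta^*$ conformally onto the exterior of a chord-arc curve, and let $h_j$ be the associated welding homeomorphism. Then $h_1\circ h_0^{-1}$ is strongly symmetric if and only if
$$|\Sch(f_1)-\Sch(f_0)|^2(|z|^2-1)^3dxdy$$
is a vanishing Carleson measure.
\end{theorem}

Their proof transports vanishing Carleson measures between the disk and chord-arc domains, by conformal maps and by Douady--Earle extensions. The ``if'' part is first obtained for nearby curves from the Earle--Nag reflection, and a further argument makes it global. In 2018, Wei and Matsuzaki \cite[Theorem 5.1]{WM} (see also \cite{MW}) extended the result to all strongly quasisymmetric weldings. They prove the ``only if'' part by approximation with compactly supported Beltrami coefficients, using a transport theorem of \cite{WZ} and the Douady--Earle extension. For the ``if'' part they use a factorization of quasiconformal maps due to Matsuzaki \cite{Ma}.

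We also argue by approximation, but we approximate the Schwarzian derivatives as well as the homeomorphisms, and this gives both implications at once. The map $h_1\circ h_0^{-1}$ is a real-analytic diffeomorphism exactly when $\Sch(f_1\circ f_0^{-1})$ continues holomorphically across the curve $f_0(\Sc)$. The two conditions in Theorem \ref{WZthm} turn out to be the closures of these two conditions. We do not transport Carleson measures or construct quasiconformal extensions, and there is no passage from local to global injectivity.

Section 2 lists the background that we use and states the full theorem. Section 3 contains the approximation of Schwarzian derivatives. In Section 4 we treat analytic diffeomorphisms and finish the proof.

\section{Background from Teichm\"uller theory}

Let $QS$ be the group of quasisymmetric homeomorphisms of $\Sc$, and $\Mob$ the subgroup of M\"obius maps preserving $\Delta$. Each $h\in QS$ is a welding homeomorphism (see \cite{Le}). This means that there are a quasicircle $\Gamma\subset\mathbb C$, with interior $\Omega$ and exterior $\Omega^*$, and conformal maps
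$$f:\Delta^*\to\Omega^*,\qquad g:\Omega\to\Delta,$$
whose homeomorphic extensions to the closures satisfy $h=g\circ f$ on $\Sc$. We always take $f(z)=z+O(1)$ at $\infty$. The Bers embedding $\varPhi(h)=\Sch(f)$ depends only on the class $[h]\in\Mob\backslash QS$, and it determines this class.

By a \emph{differential} on an open set containing $\infty$ we mean a holomorphic function $q$ with $q(z)=O(z^{-4})$ at $\infty$. Its pull-back by a conformal map $f$ fixing $\infty$ is the differential $f^*q=(q\circ f)(f')^2$. The chain rule for the Schwarzian reads
\begin{equation}\label{chain}
\Sch(F\circ f)-\Sch(f)=f^*\Sch(F).
\end{equation}
For a differential $\phi$ on $\Delta^*$ put
$$d\lambda_\phi=|\phi(z)|^2(|z|^2-1)^3dxdy,\qquad \|\phi\|_{\B}=\|\lambda_\phi\|_*^{1/2}.$$
The differentials of finite norm form a Banach space $\B$. Those for which $\lambda_\phi$ is vanishing form a closed subspace $\B_0$.

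For an absolutely continuous homeomorphism $h$ of $\Sc$, let $h'\geqslant0$ be its density with respect to arc length. The group $SQS$ of strongly quasisymmetric homeomorphisms consists of the absolutely continuous $h\in QS$ for which $h'$ is an $A_\infty$ weight. Its subgroup $SS$ of strongly symmetric homeomorphisms is defined by $\log h'\in VMO$. A rectifiable Jordan curve is chord-arc if the shorter arc between any two of its points has length at most a fixed multiple of their distance. We write $LQS$ for the set of welding homeomorphisms of chord-arc curves, and $\Diff$ for the group of sense-preserving real-analytic diffeomorphisms of $\Sc$. Then
$$\Mob\subset\Diff\subset SS\subset LQS\subset SQS.$$

Call $h$ normalized if it fixes $1,i,-1$. We identify the BMO-Teichm\"uller space $T_b=\Mob\backslash SQS$ with the group of normalized elements of $SQS$, and give it the metric
$$d(h_1,h_2)=\|\log h_1'-\log h_2'\|_{BMO}.$$
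Apart from classical function theory, we use the following known facts.
\begin{description}
\item[(F1)] (Shen--Wei \cite{SW}) $\varPhi$ is a homeomorphism of $(T_b,d)$ onto an open subset of $\B$.
\item[(F2)] (Zinsmeister \cite{Zi}) $T_c=\Mob\backslash LQS$ is open in $T_b$.
\item[(F3)] (Jones \cite{Jo}) For $h\in SQS$, the map $u\mapsto u\circ h$ is a bounded isomorphism of $BMO$.
\item[(F4)] (Sarason \cite{Sa}; see \cite[Chapter VI]{Ga}) $VMO$ is closed in $BMO$. If $u\in VMO$, then $P_r*u\to u$ in $BMO$ as $r\to1$, where $P_r$ is the Poisson kernel, normalized to have integral $1$.
\end{description}
Facts (F1) and (F2) provide the complex structure of $T_c$ before any quotient is taken. They are also the starting point in \cite[Section 4]{WZ} and \cite[Sections 2--3]{WM}, and neither involves $SS$ or $\B_0$.

Let $\pi$ send $[h]$ to the coset $SS\circ h$, and let $p:\B\to\B_0\backslash\B$ be the projection onto the quotient Banach space. Coset spaces carry the quotient topology. We shall prove the theorem of Wei and Zinsmeister in the following form, which includes the additions made in \cite{WM}.

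\begin{theorem}\label{main}
The set $LQS$ is a union of cosets $SS\circ h$. The relation $\hat\varPhi\circ\pi=p\circ\varPhi$ gives a well-defined and globally injective map
$$\hat\varPhi:SS\backslash LQS\to\B_0\backslash\B,$$
which is a homeomorphism onto an open set. Hence $SS\backslash LQS$ is a complex manifold modeled on $\B_0\backslash\B$. The same holds with $SQS$ in place of $LQS$.
\end{theorem}

\section{On vanishing Carleson measures}

Let $A$ be the space of differentials $\phi$ on $\Delta^*$ with $\|\phi\|_1=\iint_{\Delta^*}|\phi|\,dxdy<\infty$. This integral is invariant under conformal pull-back. The next lemma lets us use it in place of the Carleson norm.

\begin{lemma}\label{L1}
$A$ is a dense subspace of $\B_0$, and $\|\phi\|_{\B}\leqslant5\|\phi\|_1$ for $\phi\in A$.
\end{lemma}

\begin{proof}
Let $\phi\in A$. The mean value inequality on $D(z,|z|-1)$ gives $|\phi(z)|(|z|-1)^2\leqslant\|\phi\|_1/\pi$. If $\zeta\in\Sc$, $s<2$ and $z\in\Delta^*\cap D(\zeta,s)$, then $|z|-1<s$ and $|z|+1<4$. Hence
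$$
\frac{\lambda_\phi(D(\zeta,s))}{s}\leqslant\frac{64}{\pi}\,\|\phi\|_1\iint_{\Delta^*\cap D(\zeta,s)}|\phi|\,dxdy .
$$
This proves the norm estimate. The last integral tends to $0$ with $s$, uniformly in $\zeta$, so $\phi\in\B_0$.

Now let $\phi\in\B_0$. For $0<r<1$, the dilation
$$\phi_r(z)=\phi(z/r)=\int_0^{2\pi}\phi(e^{it}z)P_r(t)\,dt$$
belongs to $A$. Given $\epsilon>0$, choose $\delta\in(0,1)$ such that $\lambda_\phi(D(\zeta,s))\leqslant\epsilon s$ for all $\zeta\in\Sc$ and $s\leqslant\delta$. Since $\phi_r$ is an average of rotations of $\phi$, Jensen's inequality gives the same bound for $\lambda_{\phi_r}$. Thus
$$\lambda_{\phi-\phi_r}(D(\zeta,s))\leqslant4\epsilon s\qquad(\zeta\in\Sc,\ s\leqslant\delta).$$
For $\delta<s<2$, the set $\Delta^*\cap D(\zeta,s)$ is covered by $R=\{1+\delta/2\leqslant|z|\leqslant3\}$ and at most $Cs/\delta$ disks of radius $\delta$ centered on $\Sc$, where $C\geqslant1$ is an absolute constant. Therefore
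$$\|\phi-\phi_r\|_{\B}^2\leqslant4C\epsilon+\delta^{-1}\lambda_{\phi-\phi_r}(R).$$
The last term tends to $0$ as $r\to1$, because $\phi_r\to\phi$ uniformly on $R$. As $\epsilon$ is arbitrary, $\phi_r\to\phi$ in $\B$.
\end{proof}

For $h=g\circ f\in QS$, define
$$E_h=\{f^*q:\ q\text{ is a differential on a neighborhood of }\overline{\Omega^*}\}.$$
The Jordan domains
\begin{equation}\label{Gr}
G_r=\hat{\mathbb C}\setminus g^{-1}(\{|z|\leqslant r\}),\qquad 0<r<1,
\end{equation}
decrease to $\overline{\Omega^*}$ as $r\to1$, and they form a basis of neighborhoods of this set.

We shall twice use the Riesz--Scheff\'e lemma: as $r\to1$,
\begin{equation}\label{RS}
v_r\to v\ \text{a.e.}\ \text{ and }\ \|v_r\|_1\leqslant\|v\|_1<\infty\quad\Longrightarrow\quad\|v_r-v\|_1\to0 .
\end{equation}
It follows from Fatou's lemma applied to $|v|+|v_r|-|v-v_r|$.

The proof of the next lemma is the classical argument for the Farrell--Markushevich approximation theorem (see \cite{Fa} and \cite[Section 4.1]{CF}).

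\begin{lemma}\label{dense}
For every $h\in QS$, the closure of $E_h$ in $\B$ is $\B_0$.
\end{lemma}

\begin{proof}
We have $E_h\subset A$, since $\|f^*q\|_1=\iint_{\Omega^*}|q|\,dxdy<\infty$. By Lemma \ref{L1}, it suffices to show that $E_h$ is dense in $(A,\|\cdot\|_1)$.

Let $\psi_r:G_r\to\Delta^*$ be the conformal map with $\psi_r(\infty)=\infty$ and $\psi_r'(\infty)>0$. Since $\Gamma$ is a Jordan curve, the interior of $\bigcap_rG_r$ is $\Omega^*$. By the Carath\'eodory kernel theorem \cite[Section 1.4]{Po}, $\psi_r\to f^{-1}$ locally uniformly in $\Omega^*$ as $r\to1$. So for $\phi\in A$ the differentials
$$v_r=f^*(\psi_r^*\phi)=(\psi_r\circ f)^*\phi\in E_h$$
tend to $\phi$ pointwise. Moreover $\|v_r\|_1=\iint_{\psi_r(\Omega^*)}|\phi|\,dxdy\leqslant\|\phi\|_1$. By \eqref{RS}, $\|v_r-\phi\|_1\to0$.
\end{proof}

\section{The quotient of the space of chord-arc curves}

We begin with the analytic counterpart of Theorem \ref{WZthm}.

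\begin{lemma}\label{analytic}
Let $h_0,h_1\in QS$. Then $h_1\circ h_0^{-1}\in\Diff$ if and only if $\varPhi(h_1)-\varPhi(h_0)\in E_{h_0}$. In that case, $h_0\in LQS$ if and only if $h_1\in LQS$.
\end{lemma}

\begin{proof}
Write $h_j=g_j\circ f_j$, with curve $\Gamma_j$ and domains $\Omega_j,\Omega_j^*$. Let $G_r$ be the domains \eqref{Gr} for $h_0$. Put $k=h_1\circ h_0^{-1}$ and $F=f_1\circ f_0^{-1}$. Then $F$ is a homeomorphism of $\overline{\Omega_0^*}$ onto $\overline{\Omega_1^*}$, conformal in $\Omega_0^*$, and
\begin{equation}\label{glue}
F=g_1^{-1}\circ k\circ g_0\quad\text{on }\Gamma_0 .
\end{equation}
We show that each of the two conditions is equivalent to
\begin{description}
\item[(C)] $F$ extends to a conformal (that is, injective meromorphic) map of some $G_r$.
\end{description}

Suppose $k\in\Diff$. Then $k$ extends conformally to a neighborhood of $\Sc$, and for $r$ near $1$ the extension maps $\{r<|z|<1\}$ into $\Delta$. The right side of \eqref{glue} then maps $G_r\cap\Omega_0$ conformally into $\Omega_1$. It extends $F$ to a continuous injection of $G_r$ which is conformal off $\Gamma_0$. Quasicircles are removable for such maps (see \cite{LV}), so (C) holds.

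Conversely, assume (C). By injectivity, $F(G_r\cap\Omega_0)\subset\Omega_1$. So $g_1\circ F\circ g_0^{-1}$ maps $\{r<|z|<1\}$ conformally into $\Delta$, with continuous boundary values $k$ on $\Sc$. By Schwarz reflection it extends conformally across $\Sc$, and hence $k\in\Diff$.

Next, \eqref{chain} gives $\varPhi(h_1)-\varPhi(h_0)=f_0^*\Sch(F)$. This lies in $E_{h_0}$ exactly when $\Sch(F)$ extends to a differential $q$ on some $G_r$, which is certainly so under (C).

Conversely, suppose that such a $q$ exists. Near each point of $G_r$ the equation $\Sch(w)=q$ has a conformal solution, unique up to post-composition with a M\"obius map \cite[Chapter II]{Le}. As $G_r$ is simply connected, $F$ continues to a locally injective meromorphic function on $G_r$. This function is injective on the compact set $\overline{\Omega_0^*}$, and therefore on a neighborhood of it. Indeed, otherwise there would be points $z_n\ne z_n'$ with $F(z_n)=F(z_n')$, converging to points $z,z'\in\overline{\Omega_0^*}$. Then $z=z'$, which contradicts local injectivity at $z$. So (C) holds after increasing $r$.

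Finally, under (C) the map $F:\Gamma_0\to\Gamma_1$ is bi-Lipschitz. Thus one curve is chord-arc if and only if the other is.
\end{proof}

For $X\subset SQS$, let $[X]$ denote its image in $T_b$. The following density statement is a standard consequence of (F3) and (F4), and we include the proof.

\begin{lemma}\label{closure}
For every $h\in SQS$, the closure of $[\Diff\circ h]$ in $T_b$ is $[SS\circ h]$.
\end{lemma}

\begin{proof}
Both groups contain $\Mob$, so we may take $h$ normalized. Since
$$\log(k_1\circ h)'-\log(k_2\circ h)'=(\log k_1'-\log k_2')\circ h,$$
(F3) shows that $k\mapsto k\circ h$ is a homeomorphism of $T_b$. We may therefore assume $h=\mathrm{id}$. By (F4), $[SS]$ is closed.

Let $k\in SS$ be normalized, and put $u=\log k'$ and $u_r=P_r*u$. Then $u_r$ is real-analytic, and $u_r\to u$ both a.e. and in $BMO$. Jensen's inequality gives $\|e^{u_r}\|_1\leqslant\|e^u\|_1=2\pi$, so $e^{u_r}\to k'$ in $L^1(\Sc)$ by \eqref{RS}. Define $a_r\in\Diff$ by
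$$a_r(1)=1,\qquad a_r'=2\pi e^{u_r}/\|e^{u_r}\|_1 .$$
Then $a_r\to k$ uniformly. Hence the maps $m_r\in\Mob$ for which $m_r\circ a_r$ is normalized tend to the identity, and
\[
d(m_r\circ a_r,k)\leqslant2\|\log m_r'\|_\infty+\|u_r-u\|_{BMO}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\hat\varPhi$ is well-defined and injective. Let $U=\varPhi(T_b)$ and $h\in SQS$. By Lemma \ref{analytic},
$$\varPhi(\Diff\circ h)=U\cap\big(\varPhi(h)+E_h\big).$$
Take the closure of each side in $U$. On the left we apply Lemma \ref{closure}, since $\varPhi:T_b\to U$ is a homeomorphism by (F1). On the right we apply Lemma \ref{dense}, since $U$ is open and so $U\cap\overline{U\cap Y}=U\cap\overline Y$ for every $Y\subset\B$. The result is
$$\varPhi(SS\circ h)=U\cap\big(\varPhi(h)+\B_0\big).$$
As $\varPhi$ is injective on $T_b$ and $\Mob\subset SS$, this says that for all $h,h_1\in SQS$,
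$$h_1\circ h^{-1}\in SS\quad\Longleftrightarrow\quad\varPhi(h_1)-\varPhi(h)\in\B_0 .$$
Thus $\hat\varPhi$ is well-defined and globally injective on $SS\backslash SQS$. In particular, Theorem \ref{WZthm} holds.

Second, we show that $LQS$ is a union of cosets. As in \cite[Theorem 4.1]{WM}, this comes from openness and bi-Lipschitz invariance. Let $h\in LQS$ and $h_1\in SS\circ h$. By Lemma \ref{closure}, $[h]$ lies in the closure of $[\Diff\circ h_1]$. By (F2), $a\circ h_1\in LQS$ for some $a\in\Diff$. The last assertion of Lemma \ref{analytic} gives $h_1\in LQS$.

It remains to obtain the complex structure. The projection $p$ is continuous and open. By (F1) and (F2), so is $p\circ\varPhi:T_c\to\B_0\backslash\B$. We have shown that its fibers are exactly those of $\pi$. Hence $\hat\varPhi$ is a homeomorphism of $SS\backslash LQS$ onto the open set $p(\varPhi(T_c))$. This single chart makes $SS\backslash LQS$ a complex manifold modeled on $\B_0\backslash\B$. The projection $\pi$ is holomorphic, since in the charts $\varPhi$ and $\hat\varPhi$ it is the linear map $p$. The same argument with $T_b$ in place of $T_c$ applies to $SS\backslash SQS$.
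\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} J. J. Carmona and K. Fedorovskiy, \emph{Carath\'eodory Sets in the Plane}, Mem. Eur. Math. Soc. 14, EMS Press, 2024.

\bibitem{Fa} O. J. Farrell, On approximation to an analytic function by polynomials, \emph{Bull. Amer. Math. Soc.} 40 (1934), 908--914.

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Jo} P. W. Jones, Homeomorphisms of the line which preserve BMO, \emph{Ark. Mat.} 21 (1983), 229--231.

\bibitem{Le} O. Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Springer, 1987.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem{Ma} K. Matsuzaki, Injectivity of the quotient Bers embedding of Teichm\"uller spaces, \emph{Ann. Acad. Sci. Fenn. Math.} 44 (2019), 657--679.

\bibitem{MW} K. Matsuzaki and H. Wei, Space of chord-arc curves and BMO/VMO Teichm\"uller space, \emph{Ann. Fenn. Math.} 48 (2023), 27--42.

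\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Sa} D. Sarason, Functions of vanishing mean oscillation, \emph{Trans. Amer. Math. Soc.} 207 (1975), 391--405.

\bibitem{SW} Y. Shen and H. Wei, Universal Teichm\"uller space and BMO, \emph{Adv. Math.} 234 (2013), 129--148.

\bibitem{WM} H. Wei and K. Matsuzaki, BMO Teichm\"uller spaces and their quotients with complex and metric structures, arXiv:1811.08785 (2018).

\bibitem{WZ} H. Wei and M. Zinsmeister, Carleson measures and chord-arc curves, \emph{Ann. Acad. Sci. Fenn. Math.} 43 (2018), 669--683.

\bibitem{Zi} M. Zinsmeister, \emph{Domaines de Lavrentiev}, Publ. Math. Orsay, 1985.

\end{thebibliography}

\end{document}
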